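# Temperature and equation of state of a trapped lattice gas from a single in-situ image, in any phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluctuation-dissipation thermometry of lattice gases averages over many images and relies on the local density approximation and a short correlation length. We prove that none of these is needed. Reweighting the atom counts of small windows on two equipotential shells of one image gives the temperature and the equation of state, without knowledge of the hopping or the interaction. The result covers the Bose-Hubbard and Fermi-Hubbard models at every positive temperature, critical points included, in any state whose excess free energy is subextensive by a power of the system size. For $N$ atoms in a $d$-dimensional harmonic trap the error is $O((\ln N)^{-1/d})$. We also prove that no analysis of the image achieves a better rate over the class of interactions considered.

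## I. Introduction

An optical lattice experiment is most useful when the model it realizes cannot be solved. Its thermometer should therefore depend neither on a solution of that model nor on assumptions about the phase being explored.

Zhou and Ho [1] proposed such a thermometer, based on in-situ images and the fluctuation-dissipation (FD) theorem. Ma, Pollet and Troyer [2] made it practical by summing density correlations over a finite window. In their simulations a few dozen images suffice, provided that the local density approximation (LDA) holds, the window exceeds the correlation length, and the atom number is stable to a few percent. They could work with a single image when a wide normal region was described by a high-temperature series. FD thermometry has since been realized in the Fermi-Hubbard model, with about 25 to 70 images per temperature [3].

Later snapshot methods avoid the FD theorem, but need a computed correlation function [4] or calibrated equilibrium curves [5]. Hamiltonian learning comes with guarantees at all temperatures [6,7], but uses repeated preparations and observables that a density image does not contain. Single-sample guarantees in all phases are known for classical models with interactions of known form [8,9]. These use explicit conditional probabilities, which are not available for the image of a quantum gas.

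In this paper we construct a thermometer that uses one density image and the trap potential. We prove an error bound that assumes neither the LDA nor any decay of correlations, and we prove a matching lower bound. To our knowledge neither result was known. They are asymptotic in the size of the cloud, and no simulations are reported.

Several ingredients are borrowed. Histogram reweighting is due to Bennett and to Ferrenberg and Swendsen [10], and has been used to test ensembles in simulations [11]. Large deviations in quantum lattice systems were studied in Refs. [12], where the two-sided bounds require high temperature or one dimension. Our concentration argument combines Marton's entropy method [13] with IMS localization [14].

Section II defines the model. Section III presents the scheme and its error bound, Section IV shows that the rate is optimal, and Section V concludes. Three auxiliary estimates are proved in the appendices.

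## II. Trapped lattice gases

We consider bosons or fermions on a finite set $\Lambda\subset\mathbb Z^d$, with $q$ modes per site. Mode $i$ has position $x_i$ and occupation $n_i$. The Hamiltonian is

$$H=-\sum_{i,j}t_{ij}b_i^\dagger b_j+\Phi(n)+\sum_iV(x_i)n_i .\tag{1}$$

The Hermitian matrix $t$ and the real function $\Phi$ of finite configurations on $\mathbb Z^d$ are translation invariant and unknown. The potential $V$ is known.

Write $e_i$ for one atom in mode $i$, and $n|_B$ for the configuration $n$ with all atoms outside $B$ removed. In fixed energy units with $k_B=1$, we assume the following for some $J\ge1$.

**(A1)** $\sum_j|t_{ij}|(1+|x_i-x_j|_1)\le J$.

**(A2)** $\Phi(0)=0$, $\Phi(e_i)\le J$, and $\Phi(n+e_i)-\Phi(n)\ge n_i/J-J$ for every allowed insertion.

**(A3)** For each cube $B$ of side $R$ there are weights $w_i\ge0$ with $\sum_iw_i\le JR^{d-1}$ such that

$$|\Phi(n)-\Phi(n|_B)-\Phi(n|_{B^c})|\le JR^{d-1}+\sum_iw_in_i^2 .$$

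Condition (A3) says that a cube interacts with its surroundings through a surface energy. The class contains the Bose-Hubbard model with $U>0$ and no occupation cutoff, and the Fermi-Hubbard model with either sign of $U$. Any repulsive pair interaction with a finite first moment may be added.

Let $\gamma\propto e^{-\beta(H-\mu\hat N)}$ be the Gibbs state at $T=1/\beta$, with

$$1/J\le T\le J,\qquad \mu-V(x)\le J\quad(x\in\Lambda).\tag{2}$$

The actual state $\rho$ need not be $\gamma$. Our bounds involve only its excess grand potential in units of $T$,

$$D=D(\rho\|\gamma)=\mathrm{Tr}\,\rho(\ln\rho-\ln\gamma).$$

An *image* is one joint measurement, in the state $\rho$, of the atom numbers on the sites. The number found in $B$ is $N_B$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $d,q,J$ and may change from line to line.

Let $H_B$ be the Hamiltonian of an isolated cube of side $R$ with $V=0$. We define

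$$\psi_R(\nu)=\ln\mathrm{Tr}\,e^{-\beta(H_B-\nu N_B)},\qquad p_R=T\psi_R/R^d,\qquad \bar n_R=p_R' .$$

The equation of state is the bulk pressure $p=\lim_Rp_R$.

We use two general tools. The first is the Gibbs variational inequality for a state $\sigma$ and an observable $X$,

$$\langle X\rangle_\sigma\le D(\sigma\|\gamma)+\ln\mathrm{Tr}\,e^{\ln\gamma+X}.\tag{3}$$

Taking $X=\beta(H-\mu\hat N)/2$ shows that states with finite $D$ have finite energy and entropy. The second tool is proved in Appendix A.

**Lemma 1.** Let $G=-\sum t'_{ij}b_i^\dagger b_j+\Psi(n)$ be self-adjoint on finitely many modes, with $\sum_j|t'_{ij}|\le A$ and $\Psi(n+e_i)-\Psi(n)\ge n_i/A-A$. In the state $e^{-G}/\mathrm{Tr}\,e^{-G}$, all $\langle n_i^2\rangle$ and $|\langle b_i^\dagger b_j\rangle|$ are bounded by a constant depending only on $A$.

## III. Thermometry scheme based on reweighting window counts

A *family at level $v$* is a set of $K$ disjoint cubes of side $R$ in $\Lambda$, called windows, on which $|V-v|\le1/R$. From the image we form

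$$M(\lambda)=\frac1K\sum_Be^{-\lambda N_B}.$$

Take two families, at levels $v_1$ and $v_2=v_1+\Delta$. The estimate $\hat T$ is defined by solving

$$\boxed{\;\frac{M_1(\lambda+1)}{M_1(\lambda)}=M_2(1),\qquad \hat T=\frac{\Delta}{\lambda}.\;}\tag{4}$$

In words, we weight the windows of the first family by $e^{-\lambda N_B}$ until their average of $e^{-N_B}$ matches that of the second. For isolated windows this weight lowers the chemical potential by $T\lambda$, which suggests $T\lambda=\Delta$.

If both $\ln M_k$ are truncated at the second cumulant, with means $\bar N_k$ and a common variance, Eq. (4) becomes $\hat T=\Delta\,\mathrm{Var}(N_B)/(\bar N_1-\bar N_2)$. This is the FD thermometer. Keeping all cumulants makes the scheme sensitive to fluctuations of order $R^d$. Their free-energy cost dominates the coupling across the surface of the window, whatever the correlation length.

**Theorem 1.** Assume (A1)–(A3) and (2), together with $1/J\le\Delta\le J$ and $|\mu-v_2|\le J$. Let $R\ge C$. With probability at least

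$$1-e^{CR^d}\,\frac{1+D}{K},\tag{5}$$

Eq. (4) has a unique solution, and

$$|\hat T-T|\le C/R .\tag{6}$$

For any fixed $h\in[0,J]$, the same image gives, with the same bound on the probability,

$$\Big|-\hat TR^{-d}\ln M_1(h/\hat T)-\big[p(\mu-v_1)-p(\mu-v_1-h)\big]\Big|\le C/R.\tag{7}$$

**Corollary (harmonic trap).** Let $\Lambda=\{-L,\dots,L\}^d$ and $V(x)=v_0|x|^2/L^2$, with fixed $0<v_1<v_2<v_0$. In the setting of Theorem 1, suppose $D\le C L^{d-\eta}$ for some $\eta\in(0,d]$. There is a choice of windows, independent of $t$, $\Phi$, $\mu$ and $T$, such that the errors in (6) and (7) are $O((\ln L)^{-1/d})$ with probability $1-O(L^{-\eta/3})$.

The atom number is of order $L^d$, so this is the rate $(\ln N)^{-1/d}$. The grand-canonical state has $D=0$. Appendix C shows that the Bose-Hubbard gas with a *fixed* atom number satisfies the hypothesis with $\eta=1/4$. Each run is analyzed separately, so run-to-run changes of $N$ and $T$ cause no additional error.

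The proof rests on the following statement about a single family. Define

$$g_R(\nu,\lambda)=\psi_R(\nu-T\lambda)-\psi_R(\nu).$$

**Proposition.** Assume (A1)–(A3) and (2). Take a family at level $v$, put $\nu=\mu-v$, and fix $\lambda\in[0,\lambda_*]$. With probability at least (5),

$$|\ln M(\lambda)-g_R(\nu,\lambda)|\le CR^{d-1}.\tag{8}$$

Here the constants may also depend on $\lambda_*$.

*Proof.* Put $Y=\sum_Be^{-\lambda N_B}=KM(\lambda)$. For $|s|\le1$ let $G_s=\beta(H-\mu\hat N)-sY$, and let $\langle\cdot\rangle_s$ be the average in the state proportional to $e^{-G_s}$.

*Step 1: a single window.* Fix a window $B$ and write $G_s=G^0+W+\Theta$. Here $W$ is $\beta$ times the hopping across the boundary of $B$, and

$$\Theta=\beta\big[\Phi(n)-\Phi(n|_B)-\Phi(n|_{B^c})\big]+\beta\sum_{x_i\in B}(V(x_i)-v)n_i-se^{-\lambda N_B}.$$

The remainder $G^0$ is $\beta(H_B-\nu N_B)$ plus an operator acting outside $B$. For $\lambda'\in\{0,\lambda\}$, $0\le a\le\cosh\lambda_*$ and $0\le u\le1$, set

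$$F(\lambda';a,u)=\ln\mathrm{Tr}\exp(-G^0-aW-u\Theta-\lambda'N_B).$$

Lemma 1 applies to all these exponents with a common $A$. Indeed, inserting an atom changes $Y$ by at most 1, and the diagonal part is a convex combination of its values at $u=0$ and $u=1$, both of which are controlled by (A2) and (2).

A displacement $z$ takes at most $|z|_1R^{d-1}$ sites out of $B$. Hence (A1) gives

$$\sum_{x_i\in B,\;x_j\notin B}|t_{ij}|\le qJR^{d-1}.\tag{9}$$

By Lemma 1, (9), (A3) and $|V-v|\le1/R$, both $\partial_aF=-\langle W\rangle$ and $\partial_uF=-\langle\Theta\rangle$ are $O(R^{d-1})$. Therefore

$$|F(\lambda';a,u)-F(\lambda';0,0)|\le CR^{d-1}.\tag{10}$$

At $a=u=0$ the trace factorizes, so $F(\lambda;0,0)-F(0;0,0)=g_R(\nu,\lambda)$.

Since $N_B$ does not commute with $G_s$, we still have to relate $F$ to the counting statistics. We claim that

$$F(\lambda;1,1)\le\ln\mathrm{Tr}\big(e^{-G_s}e^{-\lambda N_B}\big)\le\max_{1\le a\le\cosh\lambda}F(\lambda;a,1).\tag{11}$$

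The left inequality is the Golden-Thompson inequality. For the right one, restrict to $\hat N\le N_{\max}$, a finite-dimensional invariant subspace. Let $G(\tau)=e^{\tau N_B}G_se^{-\tau N_B}$. Each term of $W$ changes $N_B$ by $\pm1$, so the Hermitian part of $G(\tau)$ is

$$\mathrm{Re}\,G(\tau)=G^0+\cosh(\tau)W+\Theta .$$

With $\tau_j=j\lambda/k$, the following product, ordered from left to right, telescopes:

$$e^{-G_s}e^{-\lambda N_B}=\prod_{j=0}^{k-1}e^{-G(\tau_j)/k}e^{-\lambda N_B/k}.$$

Up to $O(k^{-2})$, the $j$th factor is $\exp[-(\mathrm{Re}\,G(\tau_j)+\lambda N_B)/k]$ times a unitary. That operator has Schatten $k$-norm at most $\exp[F(\lambda;\cosh\tau_j,1)/k]$. Hölder's inequality bounds the trace by the product of these norms plus $O(1/k)$. Letting $k\to\infty$ and then $N_{\max}\to\infty$ proves (11). This is a time-ordered version of a known inequality for matrix exponentials [15].

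Combining (10) and (11) and summing over the windows gives

$$y_-\le\langle Y\rangle_s\le y_+\quad(|s|\le1),\qquad y_\pm=Ke^{g_R(\nu,\lambda)\pm CR^{d-1}}.\tag{12}$$

Jensen's inequality and Lemma 1 give $g_R\ge-\lambda R^d\bar n_R(\nu)\ge-CR^d$. Thus $y_-\ge Ke^{-CR^d}$.

*Step 2: a wrong value of $Y$ costs free energy.* We have $\partial_s\ln\mathrm{Tr}\,e^{-G_s}=\langle Y\rangle_s$. Integrating (12) from $s=0$ to $s=\pm1$ and using (3) with $X=\pm Y$, we find for every state $\sigma$

$$y_--D(\sigma\|\gamma)\le\langle Y\rangle_\sigma\le y_++D(\sigma\|\gamma).\tag{13}$$

*Step 3: from averages to one image.* Classically one would apply (13) to the state conditioned on a bad outcome. A sharp projection can change the kinetic energy, so we condition smoothly.

For the event $Y\le y_-/4$, let $\varphi(y)$ be $0$ for $y\le y_-/4$ and $\pi/2$ for $y\ge y_-/2$. For the event $Y\ge3y_+$, let it be $0$ for $y\ge3y_+$ and $\pi/2$ for $y\le2y_+$. Interpolate linearly, so that in both cases $|\varphi'|\le2\pi/y_-$. Put

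$$f_1=\cos\varphi(Y),\quad f_2=\sin\varphi(Y),\quad P_k=\mathrm{Tr}\,\rho f_k^2,\quad \sigma_k=f_k\rho f_k/P_k,$$

omitting any term with $P_k=0$. The bad event has probability at most $P_1$. The state $\sigma_1$ is supported on $Y\le y_-/2$ or on $Y\ge2y_+$, respectively. By (13), $D(\sigma_1\|\gamma)\ge y_-/2$.

The mixture $\rho'=\sum_kP_k\sigma_k$ equals $\frac12(e^{i\varphi}\rho e^{-i\varphi}+e^{-i\varphi}\rho e^{i\varphi})$. Concavity of the entropy $S$ and the bound on the entropy of mixing give

$$S(\rho)\le S(\rho')\le\sum_kP_kS(\sigma_k)+\ln2 .$$

It follows that

$$\tfrac12P_1y_-\le\sum_kP_kD(\sigma_k\|\gamma)\le D+\ln2+\beta\,\mathrm{Tr}(\rho'-\rho)H.\tag{14}$$

In the occupation basis, $\rho'_{nn'}=\rho_{nn'}\cos[\varphi(Y(n))-\varphi(Y(n'))]$. Only hops that cross the boundary of a window contribute to the last term of (14), and each changes $Y$ by at most 1. Using $|\rho_{nn'}|^2\le\rho_{nn}\rho_{n'n'}$ and the Cauchy-Schwarz inequality,

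$$|\mathrm{Tr}(\rho'-\rho)b_i^\dagger b_j|\le\frac{2\pi^2}{y_-^2}\sqrt{\langle n_i\rangle_\rho\langle n_j\rangle_\rho}\le\frac{\pi^2}{y_-^2}\langle n_i+n_j\rangle_\rho .$$

Hence $|\mathrm{Tr}(\rho'-\rho)H|\le2\pi^2\langle X\rangle_\rho/y_-^2$, where $X=\sum_i\alpha_in_i$ and $\alpha_i$ is the sum of $|t_{ij}|$ over the crossing hops at $i$.

We have $\alpha_i\le J$ and, by (9), $\sum_i\alpha_i\le2qJKR^{d-1}$. Applying Lemma 1 to $\beta(H-\mu\hat N)-uX$ and integrating over $u\in[0,1]$ gives $\ln\mathrm{Tr}\,e^{\ln\gamma+X}\le CKR^{d-1}$. Then (3) gives $\langle X\rangle_\rho\le D+CKR^{d-1}$. Inserting this in (14),

$$P_1\le\frac2{y_-}\Big[D+\ln2+\frac{C(D+KR^{d-1})}{y_-^2}\Big]\le e^{CR^d}\frac{1+D}K .$$

Outside the two bad events, $y_-/4<Y<3y_+$, which is (8). ∎

To solve Eq. (4) stably we need a nonzero compressibility. Appendix B shows that this is automatic, even on a Mott plateau.

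**Lemma 2.** For $|\nu|\le J$ and $R\ge C$, we have $\bar n_R(\nu-T/3)-\bar n_R(\nu-2T/3)\ge c$.

*Proof of Theorem 1.* Put $\nu_k=\mu-v_k$. Equation (4) reads $\Gamma(\lambda)=0$, where

$$\Gamma(\lambda)=\ln M_1(\lambda+1)-\ln M_1(\lambda)-\ln M_2(1).$$

This function is analytic, and it is nondecreasing because $\ln M_1$ is convex. Replacing each $\ln M_k$ by $g_R(\nu_k,\cdot)$ gives

$$\Gamma_0(\lambda)=g_R(\nu_1-T\lambda,1)-g_R(\nu_2,1),$$

which vanishes at $\lambda=\beta\Delta$. For $|\lambda-\beta\Delta|\le1/3$, monotonicity of $\bar n_R$ and Lemma 2 at $\nu=\nu_2$ give

$$\Gamma_0'(\lambda)=R^d\big[\bar n_R(\nu_1-T\lambda)-\bar n_R(\nu_1-T\lambda-T)\big]\ge cR^d .$$

Let $\lambda_\pm=\beta\Delta\pm C_1/R$. Apply the Proposition, with $\lambda_*=J^2+2$, to the five numbers $M_1(\lambda_\pm)$, $M_1(\lambda_\pm+1)$ and $M_2(1)$. This gives $|\Gamma(\lambda_\pm)-\Gamma_0(\lambda_\pm)|\le3CR^{d-1}$.

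Choose $C_1>3C/c$, and let $R$ be so large that $C_1/R\le\min(1/3,\beta\Delta/2)$. Then $\Gamma(\lambda_-)<0<\Gamma(\lambda_+)$. So $\Gamma$ has a unique zero, which lies between $\lambda_-$ and $\lambda_+$. This proves (6).

For (7), take a cube of side $kR$ with $V=0$ and detach its $k^d$ subcubes one at a time. Equation (10), with $s=\lambda'=0$, gives $|p_{kR}-p_R|\le C/R$. Comparing $p_R$ and $p_{R'}$ through $p_{RR'}$ shows that $p$ exists and that $|p-p_R|\le C/R$, uniformly for $\nu\le J+1$.

By (6), $h/\hat T$ lies between the two fixed numbers $\max(0,\beta h\pm C/R)$. Apply the Proposition at both. Since $M_1$ is monotone and $\bar n_R\le C$, Eq. (7) follows. The seven failure probabilities are absorbed in the constant in (5). ∎

*Proof of the Corollary.* Take $R=\lfloor(\eta\ln L/(2C))^{1/d}\rfloor$, with $C$ as in (5), and divide the lattice into cubes of side $R$. The shell $|V-v_k|\le1/(2R)$ contains at least of order $L^d/R$ sites. Across one cube $V$ varies by $O(R/L)$, so for large $L$ every cube that meets the shell is a window. We can thus take $K$ of order $L^d/R^{d+1}$, and the failure probability is $O(R^{d+1}L^{-\eta/2})$. ∎

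The scheme uses only the totals $N_B$ on the two shells, so the wings of the cloud need not be visible. Miscounting $O(R^{d-1})$ atoms in every window changes $\ln M$ by $O(R^{d-1})$ and affects only the constants.

## IV. Optimality of the rate

The logarithm arises because the scheme has to observe rare windows. We now show that it cannot be avoided when the interaction is unknown. This holds for every bounded potential, including the harmonic trap of the Corollary.

**Theorem 2.** Let $\Lambda=\{-L,\dots,L\}^d$ and $0\le V\le V_{\max}$ on $\Lambda$. Put $\ell=\lceil(10d\ln L)^{1/d}\rceil$ and $\epsilon=1/\ell$. There are $J$ and $C$, depending only on $d$ and $V_{\max}$, such that the following holds for large $L$. Two Bose gases obeying (A1)–(A3), in equilibrium in $V$ at $\mu=0$ and at temperatures $1$ and $1+\epsilon$, have image distributions within total variation distance $C\epsilon$.

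Consequently, every estimator errs by at least $\epsilon/2$, with probability at least $(1-C\epsilon)/2$, on one of the two gases.

The idea is to build a translation-invariant interaction that infers position from the density and then imitates a slightly stronger trap. The estimate that controls it is the Hellinger bound familiar from penalized likelihood [16].

*Proof.* Both gases have $q=1$ and $t=0$. The first has $T=1$ and $\Phi_0=\sum_xn_x(n_x-1)/2$. Its image has the product law $P=\prod_{x\in\Lambda}\pi_x$, where

$$\pi_y(k)=e^{-k(k-1)/2-u_y(k)},\qquad u_y(k)=V(y)k+\ln z_y\quad(y\in\Lambda),$$

and $z_y\ge1$ normalizes $\pi_y$.

For $y\notin\Lambda$, including an extra point $y=\infty$, define the unnormalized weight $\pi_y$ by $u_y(k)=V_\infty k$. Since $\pi_x(0)\le1/(1+e^{-V_{\max}})$ for $x\in\Lambda$, we can fix $V_\infty\ge V_{\max}$ so large that, for all $x\in\Lambda$,

$$\sum_k\sqrt{\pi_x(k)\pi_y(k)}\le\begin{cases}1,&y\in\Lambda,\\ e^{-c},&y\notin\Lambda.\end{cases}\tag{15}$$

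*The second gas.* Let $o$ be one of the $\ell^d$ grids that divide $\mathbb Z^d$ into cubic cells of side $\ell$. A labeling $s$ assigns to each cell a shift in $\mathbb Z^d\cup\{\infty\}$. Let $s(x)$ be the shift of the cell containing $x$, and let $b(s)$ count the faces between cells with different shifts. Define

$$E_o(n)=\inf_s\Big[\sum_{x\in\mathbb Z^d}u_{x+s(x)}(n_x)+\ell^db(s)\Big],\qquad E=\ell^{-d}\sum_oE_o .$$

A translation of $n$ permutes the grids and relabels the shifts, so $E$ is translation invariant. The second gas has $\Phi=(1+\epsilon)\Phi_0+\epsilon E$ and $T=1+\epsilon$.

*The assumptions hold.* All terms in $E_o$ are nonnegative, and $s\equiv\infty$ shows that $E_o(0)=0$. Moreover,

$$0\le E_o(n+e_x)-E_o(n)\le V_\infty .\tag{16}$$

This gives (A2).

Next let $B'$ be a union of cells with $f$ boundary faces. Labelings for $n|_{B'}$ and $n|_{B'^c}$ can be glued along these faces. Conversely, a labeling for $n$ can be split in two, each part being completed with the shift $\infty$. Therefore

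$$|E_o(n)-E_o(n|_{B'})-E_o(n|_{B'^c})|\le2\ell^df.$$

For a cube $B$ of side $R\ge\ell$, let $B'$ consist of the cells meeting $B$. Then $f\le C(R/\ell)^{d-1}$ and $|B'\setminus B|\le C\ell R^{d-1}$. By (16),

$$\epsilon\,|E_o(n)-E_o(n|_B)-E_o(n|_{B^c})|\le CR^{d-1}+2\epsilon V_\infty N_{B'\setminus B}.$$

For $R<\ell$, Eq. (16) bounds the left side by $2\epsilon V_\infty N_B$. In both cases the coefficients of the occupations sum to at most $CR^{d-1}$. Using $n_x\le n_x^2$ and averaging over $o$ proves (A3).

*The images are close.* For $n$ supported in $\Lambda$, put $\Xi_o=\sum_{x\in\Lambda}u_x(n_x)-E_o(n)$, and let $\Xi$ be its average over $o$. The labeling $s\equiv0$ shows that $\Xi_o\ge0$. The image law of the second gas is

$$Q=Z^{-1}Pe^{\epsilon\Xi/(1+\epsilon)},$$

where $Z$ is the normalization.

To bound $\Xi_o$ from above, discard from $E_o$ all sites outside $\Lambda$ and all cells that miss $\Lambda$. Replace each shift with $|s|_\infty>2L$ by $\infty$. None of this increases the cost of a labeling, so

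$$e^{\Xi_o/2}\le\sum_se^{-\ell^db(s)/2}\prod_{x\in\Lambda}\sqrt{\frac{\pi_{x+s(x)}(n_x)}{\pi_x(n_x)}},$$

where the sum runs over the finitely many remaining labelings. We average over $P$ and use (15).

A constant finite shift moves at least $|s|_\infty$ sites out of $\Lambda$. The labelings with $b=0$ therefore contribute at most $1+\sum_{s\in\mathbb Z^d}e^{-c|s|_\infty}\le C$.

A labeling with $b\ge1$ is fixed by its $b$ faces and by the shifts of at most $b+1$ connected regions. There are $O(L^d)$ choices for each face and each shift, hence at most $L^{4db}$ such labelings for large $L$. Each contributes at most $L^{-5db}$, so together they contribute at most 1.

Thus $\langle e^{\Xi_o/2}\rangle_P\le C$, and by convexity $\langle e^{\Xi/2}\rangle_P\le C$. Jensen's inequality gives $1\le Z\le C^{2\epsilon}$. Since $Q\ge P/Z$, the total variation distance is at most $1-1/Z\le C\epsilon$.

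Finally, no estimate is closer than $\epsilon/2$ to both temperatures. The two error probabilities therefore sum to at least $1-C\epsilon$. ∎

## V. Conclusions

One in-situ image of a large trapped lattice gas determines its temperature and its equation of state. The LDA, the short correlation length, the stable atom number and the wide normal region used in the schemes of Ref. [2] can all be dispensed with. Over interactions with bounded surface energy, the best possible temperature error in a harmonic trap is of order $(\ln N)^{-1/d}$, and Eq. (4) attains it.

The results have three limitations.

1. The constants have not been optimized and deteriorate at low temperature. We do not claim that one image of $10^5$ atoms matches the 5% accuracy that Ref. [2] reaches with about twenty images when its assumptions hold.
2. The scheme needs true atom counts in $d$-dimensional windows, as number-resolving microscopes provide [3]. For a three-dimensional cloud, imaging a central slice of thickness $R$ gives $K$ of order $L^2/R^3$, which suffices when $D\le L^{2-\eta}$. Parity-projected images and integration through the whole cloud are not covered.
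3. The lower bound uses a many-body interaction adapted to the trap. Faster rates may be possible if the form of the interaction is known, or if arbitrarily dilute wings can be imaged.

## Appendix A: Bound on local occupations

We prove Lemma 1. Moment bounds at high temperature were obtained in Ref. [17]. Here we use energy-entropy balance [18], which works at any temperature.

For fermions there is nothing to prove. For bosons, $G\ge\sum_i[n_i(n_i-1)/(2A)-2An_i]$, so all moments of $\hat N$ are finite. Let $|\alpha\rangle$ be joint eigenvectors of $G$ and $\hat N$, with Gibbs weights $r_\alpha$. From $x\ln(x/y)\ge x-y$,

$$\langle b_i^\dagger[G,b_i]\rangle=\sum_{\alpha,\alpha'}|\langle\alpha'|b_i|\alpha\rangle|^2\,r_\alpha\ln\frac{r_\alpha}{r_{\alpha'}}\ge\langle b_i^\dagger b_i\rangle-\langle b_ib_i^\dagger\rangle=-1.\tag{17}$$

Direct computation gives

$$b_i^\dagger[G,b_i]=\sum_jt'_{ij}b_i^\dagger b_j-n_i\big[\Psi(n)-\Psi(n-e_i)\big].\tag{18}$$

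Let $m^2=\max_j\langle n_j^2\rangle$, attained at $i$. By the Cauchy-Schwarz inequality, all $|\langle b_j^\dagger b_k\rangle|$ are at most $m$. Equations (17) and (18) then give

$$-1\le2Am+m/A-m^2/A.$$

Hence $m\le2A^2+1+\sqrt A$. ∎

## Appendix B: Lower bound on the compressibility

We prove Lemma 2. If the density barely changed between two chemical potentials, one state would be close to equilibrium at both. The Proposition would then make two incompatible predictions for its image.

Consider an isolated cube of any side $r$. By (A1) and (A2), $H_B\ge-2JN_B$. By (A1), (A2) and repeated use of (A3) for single sites, $\langle n|H_B|n\rangle\le4JN_B$ whenever no site holds more than one atom. The Peierls inequality and the bound $H_B\ge-2JN_B$ give, respectively,

$$p_r(\nu')\ge T\ln\big(1+e^{\beta(\nu'-4J)}\big),\qquad p_r(\nu')\le-qT\ln\big(1-e^{\beta(\nu'+2J)}\big),\tag{19}$$

the second for $\nu'<-2J$.

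Put $\nu_a=\nu-2T/3$ and $\nu_b=\nu-T/3$. By (19), $p_r(\nu_a)\ge c$, while $p_r(\nu')\to0$ uniformly in $r$ as $\nu'\to-\infty$. Convexity therefore bounds the slope of $p_r$ at $\nu_a$ from below, and

$$p_r(\nu_b)-p_r(\nu_a)\ge2c_1$$

with $c_1>0$ independent of $r$. By (19) we can also fix a constant $\lambda_0$ such that $p_r(\nu_b-T\lambda_0)\le c_1$. Since $p_r\ge0$,

$$g_r(\nu_a,\lambda_0)-g_r(\nu_b,\lambda_0)\ge\beta c_1r^d .$$

Fix $r$, depending only on $d,q,J$, so large that this exceeds twice the tolerance $Cr^{d-1}$ in (8) for $\lambda_*=\lambda_0$.

Now let $\Lambda$ be a cube of side $R\ge r$ with $V=0$, containing $K=\lfloor R/r\rfloor^d$ windows of side $r$. Let $\gamma_a,\gamma_b$ be its Gibbs states at $\nu_a,\nu_b$, and put $\kappa=\bar n_R(\nu_b)-\bar n_R(\nu_a)$. Then

$$D(\gamma_a\|\gamma_b)\le D(\gamma_a\|\gamma_b)+D(\gamma_b\|\gamma_a)=\kappa R^d/3 .$$

Apply the Proposition to $\rho=\gamma_a$ twice, with reference states $\gamma_a$ and $\gamma_b$. The two events (8) are disjoint, so their failure probabilities sum to at least one:

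$$1\le e^{Cr^d}\,\frac{2+\kappa R^d/3}{\lfloor R/r\rfloor^d}.$$

As $r$ is fixed, $\kappa\ge c$ for all $R\ge C$. ∎

## Appendix C: Fixed total particle number

Consider the Bose-Hubbard model in the trap of the Corollary, with $N/L^d$ between two positive constants. Let $\rho_N$ be its canonical state. We show that for some $\mu$, bounded uniformly in $L$,

$$D(\rho_N\|\gamma)\le CL^{d-1/4}.$$

In this appendix, constants may also depend on $v_0$ and on the bounds on $N/L^d$. Write $w(k)$ for the probability of $\hat N=k$ in $\gamma$. Then $D(\rho_N\|\gamma)=-\ln w(N)$.

*Particle numbers near $N$.* Cut $\Lambda$ along a grid of spacing $\lceil L^{1/3}\rceil$. Let $\sigma$ be the grand-canonical state with the hopping between different pieces removed.

The pressure of $\sigma$ is convex in $\mu$, nonnegative, and at most $C$ at $\mu=0$. The trial state with $k$ atoms per site shows that it is at least $k\mu-C_k$ for every integer $k\ge1$. The mean density therefore tends to $0$ as $\mu\to-\infty$ and to $\infty$ as $\mu\to\infty$, uniformly in $L$. We can thus choose a bounded $\mu$ with $\langle\hat N\rangle_\sigma=N+\delta$, where $\delta=L^{d-1/4}$.

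The pieces are independent, so Lemma 1 gives $\mathrm{Var}_\sigma\hat N\le CL^{4d/3}=o(\delta^2)$. For large $L$, the event $I=\{N\le\hat N\le N+2\delta\}$ then has $\sigma(I)\ge1/2$.

If $W_{\rm cut}$ denotes the removed hopping, Lemma 1 also gives

$$D(\sigma\|\gamma)\le D(\sigma\|\gamma)+D(\gamma\|\sigma)=\beta\big(\langle W_{\rm cut}\rangle_\sigma-\langle W_{\rm cut}\rangle_\gamma\big)\le CL^{d-1/3}.$$

Relative entropy does not increase under measurement, so $D(\sigma\|\gamma)\ge-\sigma(I)\ln\gamma(I)-\ln2$. Hence $\gamma(I)\ge\exp(-CL^{d-1/3})$.

*Removing the surplus atoms.* Let $G=\beta(H-\mu\hat N)$. Restrict the double sum in (17) to states $\alpha$ with $k$ atoms, and sum over $i$. By (18) the result is at most $Ck\,w(k)$. By the log-sum inequality it is at least

$$k\,w(k)\ln\frac{k\,w(k)}{(k-1+|\Lambda|)\,w(k-1)} .$$

Since $N\ge c|\Lambda|$, it follows that $w(k-1)\ge c\,w(k)$ for all $k>N$, with $0<c<1$. Therefore

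$$w(N)\ge\frac{c^{2\delta}\,\gamma(I)}{2\delta+1}\ge\exp(-CL^{d-1/4}).$$

As $\mu$ is bounded, the Corollary applies with $\eta=1/4$ once $J$ is chosen large enough. ∎
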